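\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\Sub}{\mathsf{sub}}
\newcommand{\Orb}{\mathsf{orb}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ow}{\mathsf{ow}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\ModW}{\mathsf{Mod}_p\mathrm{W}[1]}

\title{Parameterised Holants and Graph Motif Parameters\\ Modulo Every Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

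\begin{abstract}
A graph motif parameter is a finite linear combination of subgraph counts. Curticapean, Dell and Marx classified the complexity of evaluating such parameters exactly by expanding them into homomorphism counts. This expansion has denominators, so it is not available for modular counting. We prove the corresponding classification for every modulus $m$.

Counting homomorphisms \emph{up to automorphisms of the pattern} gives a basis of the motif parameters over the integers. Let the \emph{orbit width} of a parameter be the largest treewidth that survives modulo $m$ in this basis. We show:
\begin{itemize}
\item[(1)] A class of motif parameters is fixed-parameter tractable modulo $m$ if its orbit width is bounded, and $\ModW$-hard for a prime $p\mid m$ otherwise.
\item[(2)] The orbit width equals the Weisfeiler--Leman dimension of the reduced parameter. Moreover, every parameter of width $t$ is the reduction of an integer parameter of dimension $t$.
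\item[(3)] The dichotomy extends to arbitrary, not necessarily linear, functions of subgraph counts modulo $m$.
\end{itemize}
As an application, we classify the uncoloured parameterised holant problems of Aivasiliotis, G\"obel, Roth and Schmitt modulo every integer, with an explicit criterion. We also show that the number of perfect matchings modulo $2^j$ is determined by the $2j$-dimensional Weisfeiler--Leman algorithm.
\end{abstract}

\section{Introduction}

Many counting problems ask for a weighted sum over the small subgraphs of a large graph. Examples are counting copies of a pattern, counting induced subgraphs with a given property, and counting $k$-edge subgraphs with constrained degrees. Curticapean, Dell and Marx~\cite{CDM} call such sums \emph{graph motif parameters}. They proved that a motif parameter is as hard to evaluate as the hardest term in its expansion into homomorphism counts. This principle, known as \emph{complexity monotonicity}, underlies much of the subsequent work in parameterised counting.

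Parameterised holant problems are a case in point. A \emph{signature} is, for us, a computable function $s:\N\to\Z$. For a finite set $\mathcal S$ of signatures, the problem $\textsc{p-UnColHolant}(\mathcal S)$ receives a graph $G$, a signature $s_v\in\mathcal S$ for each vertex, and a parameter $k$. It asks for
\begin{equation}\label{eq:holant}
\sum_{A\subseteq E(G),\ |A|=k}\ \ \prod_{v\in V(G)} s_v(\deg_A(v))\,.
\end{equation}
Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AGRS} classified this problem, and its edge-coloured variant, by determining the homomorphism expansion of~\eqref{eq:holant}.

\subsection{Modular Counting Meets the Homomorphism Basis}

The method breaks down when the answer is only required modulo an integer. Write $\Hom(H,G)$ for the number of homomorphisms from $H$ to $G$. The number of edges of $G$ is $\frac12\Hom(K_2,G)$, an expression that cannot be reduced modulo $2$. Conversely, $\Hom(K_t,G)$ is even for all $t\ge2$, so a term of large treewidth may carry no information at all. There are also algorithms with no visible counterpart in exact counting: $k$-matchings can be counted modulo $2^j$ by linear algebra~\cite{Valiant,HN,CDH}, although counting them exactly is $\#\mathrm W[1]$-hard.

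Modular problems have therefore been treated one family at a time. Curticapean, Dell and Husfeldt~\cite{CDH} point out the obstacle above and use combinatorial gadgets for matchings and paths. Goldberg and Roth~\cite{GR} classify subgraph counting modulo $2$ for hereditary classes and for classes of trees. D\"orfler et al.~\cite{DRSW} prove hardness for certain induced subgraph problems. Peyerimhoff et al.~\cite{PRSSV} treat forests, and classify the evaluation of a \emph{single} homomorphism count modulo a prime. In~\cite{AGRS}, edge-coloured holants are classified modulo a prime, but the uncoloured classification does not extend to this setting. To our knowledge, the literature contains no dichotomy for general motif parameters, for any modulus.

\subsection{Our Contributions}

Write $\Sub(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. In this paper, a \emph{motif parameter} is a finite sum $f=\sum_H c_H\,\Sub(H,\cdot)$ with $c_H\in\Z$. Graphs may carry vertex and edge colours. We replace homomorphism counts by the following numbers.

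\begin{definition}[Orbit counts and orbit width]
The group $\Aut(H)$ acts by precomposition on the homomorphisms from $H$ to $G$. Let $\Orb(H,G)$ be the number of orbits. By Lemma~\ref{lem:basis}, each motif parameter has a unique finite expansion
\[ f=\sum_H\gamma_f(H)\,\Orb(H,\cdot),\qquad \gamma_f(H)\in\Z\,.\]
The \emph{orbit width} $\ow_m(f)$ is the largest treewidth of a graph $H$ with $\gamma_f(H)\not\equiv0\pmod m$, or $0$ if there is no such graph.
\end{definition}

For a class $\mathcal F$ of motif parameters, the problem $\textsc{Eval}_m(\mathcal F)$ receives $f\in\mathcal F$ and an $n$-vertex graph $G$, and asks for $f(G)\bmod m$. The parameter is the description length $|f|$. Throughout, $h$ stands for some computable function.

\begin{mtheorem}[Dichotomy for motif parameters]\label{main:dich}
Let $m\ge2$ and let $\mathcal F$ be a recursively enumerable class of motif parameters.
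\begin{itemize}
\item[(I)] If $\ow_m(f)\le t$ for some $t\ge1$ and all $f\in\mathcal F$, then $\textsc{Eval}_m(\mathcal F)$ can be solved in time $h(|f|)\cdot\tilde O(n^{t+1})$.
\item[(II)] Otherwise, $\textsc{Eval}_m(\mathcal F)$ is $\ModW$-hard for some prime $p$ dividing $m$.
\end{itemize}
\end{mtheorem}

In particular, counting $k$-vertex induced subgraphs or $k$-edge subgraphs with any computable property is, modulo any $m$, either fixed-parameter tractable (FPT) or hard.

The criterion has two further descriptions, which hold unconditionally. Write $G\equiv_tG'$ if $\Hom(J,G)=\Hom(J,G')$ for all $J$ of treewidth at most $t$. For $t\geq 1$, this is equivalence under the $t$-dimensional Weisfeiler--Leman algorithm~\cite{Dvorak,DGR}. The \emph{WL-dimension} of a function on graphs is the least $t\ge0$ for which it is invariant under $\equiv_t$.

\begin{mtheorem}[Lifting]\label{main:lift}
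For a motif parameter $f$ and integers $m\ge2$ and $t\ge0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\ow_m(f)\le t$.
\item[(b)] $f$ is congruent modulo $m$ to an integer-valued rational combination of homomorphism counts from graphs of treewidth at most $t$.
\item[(c)] The WL-dimension of $f\bmod m$ is at most $t$.
\end{itemize}
\end{mtheorem}

Thus, unless the hard cases are FPT, modular arithmetic creates no new kind of tractable pattern counting problem. Each tractable case is the reduction of a problem that is tractable over the integers.

Linearity can be dropped as well. An \emph{$m$-statistic} is a function
\[\varphi(G)=\Phi\big(f_1(G)\bmod m,\dots,f_r(G)\bmod m\big),\]
where the $f_i$ are motif parameters and $\Phi:(\Z/m)^r\to\Z$ is an arbitrary table.

\begin{mtheorem}[Dichotomy for statistics]\label{main:stat}
Let $m\ge2$. The evaluation problem for a recursively enumerable class of $m$-statistics, parameterised by description length, is FPT if the class has bounded WL-dimension. Otherwise it is $\ModW$-hard for some prime $p$ dividing $m$.
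\end{mtheorem}

\subsubsection{Applications of the Main Results}

\paragraph{Holant problems.}
We use the fingerprints and types of~\cite{AGRS}. For $s(0)\ne0$, the \emph{fingerprint} is
\[\chi(d,s)=\sum_{\sigma}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}\frac{s(|B|)}{s(0)}\,,\]
where $\sigma$ ranges over the partitions of $[d]$. For a prime $p$, let $\mathcal S_p=\{s\in\mathcal S: p\nmid s(0)\}$. This set has type $\T_p[\Lin]$ if all its fingerprints with $d\ge2$ vanish modulo $p$. It has type $\T_p[\omega]$ if this holds for $d\ge3$ but not for $d=2$, and type $\T_p[\infty]$ otherwise. Call $p$ \emph{benign} for $\mathcal S$ if $\mathcal S_p$ has type $\T_p[\Lin]$, or if $p=2$ and $\mathcal S_2$ has type $\T_2[\omega]$.

\begin{mtheorem}[Uncoloured holants modulo $m$]\label{main:holant}
Let $\mathcal S$ be a finite set of signatures, let $m\ge2$, and consider $\textsc{p-UnColHolant}(\mathcal S)$ modulo $m$.
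\begin{itemize}
\item[(I)] If every prime dividing $m$ is benign, then the problem is FPT.
\item[(II)] If a prime $p$ dividing $m$ is not benign, then the problem is $\ModW$-hard.
\end{itemize}
If $m=p$ is prime and $\mathcal S_p$ has type $\T_p[\Lin]$, then time $h(k)\cdot\tilde O(n+|E(G)|)$ suffices. If $m=2$ and $\mathcal S_2$ has type $\T_2[\omega]$, then time $h(k)\cdot n^{\omega+o(1)}$ suffices, and FPT-near-linear time is impossible unless the Triangle Conjecture fails.
\end{mtheorem}

Here $\omega$ is the matrix multiplication exponent, and the Triangle Conjecture asserts that triangle detection needs time $|E(G)|^{1+\Omega(1)}$, even with randomisation. The last case of the theorem includes the parity of $k$-matchings, for which this running time was asked about in~\cite{AGRS}. (That special case also follows from the classical congruence between the matching and characteristic polynomials.)

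\begin{corollary}[Graph factors]\label{cor:factor}
Let $\mathcal B$ be a finite family of decidable subsets of $\N$. Consider counting, modulo $m$, the $k$-edge sets in which the degree of every vertex lies in a member of $\mathcal B$ prescribed for that vertex. This problem is FPT if every member containing $0$ is $\{0\}$ or $\N$. It is also FPT if $m$ is a power of two and every such member is $\{0\}$, $\N$, $\{0,1\}$ or $2\N$. In all other cases it is $\ModW$-hard for a prime $p\mid m$.
\end{corollary}

\paragraph{Matchings.}
Main Theorem~\ref{main:lift} suggests that the algorithms for matchings modulo $2^j$ should have an explanation in terms of bounded treewidth. We prove this without any complexity assumption.

\begin{theorem}\label{thm:match}
For all $j,k\ge1$, the number of $k$-matchings modulo $2^j$ has WL-dimension at most $2j$. In particular, graphs with $G\equiv_{2j}G'$ have the same number of perfect matchings modulo $2^j$. For a suitable $k=k(j)$, the dimension is $\Omega(j)$.
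\end{theorem}

\subsection{Technical Contributions}

Orbit counts combine two properties that neither of the usual bases has alone. Like subgraph counts, they form a basis over $\Z$. Like homomorphism counts, they are governed by treewidth. Indeed, Burnside's lemma expresses $\Orb(H,\cdot)$ through quotients of $H$ by automorphisms, and such quotients never increase treewidth. The $p$-reduced quotients of Peyerimhoff et al.~\cite{PRSSV}, which build on Faben and Jerrum~\cite{FJ}, are the closest earlier use of these quotients.

For hardness we must isolate one term of $f$ without dividing by a non-unit, which rules out the usual interpolation. We take products with Cai--F\"urer--Immerman (CFI) graphs~\cite{CFI} over $\Z/q$, with $q$ coprime to $m$. The difference of the two CFI graphs of an extremal pattern $H$ cancels all terms of smaller treewidth exactly. Inclusion--exclusion then leaves only $\Hom(H,\cdot)$. Its denominator $|\Aut(H)|$ cancels against the number of ways to map $H$ onto itself.

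Filtering homomorphism counts with CFI graphs is an idea of Curticapean~\cite{CurCFI}. The property of CFI graphs that we need is known from~\cite{DR,Roberson,Neuen,LPS}; we include a short proof. For exact counting, the equality of treewidth and WL-dimension is due to Neuen~\cite{Neuen} and to Lanzinger and Barcel\'o~\cite{LB}. None of our results uses the Exponential Time Hypothesis, whose refutation has recently been announced (see~\cite{MIT}).

\subsection{Conclusion and Future Directions}

The orbit width of a single parameter is computable. As in exact counting, however, deciding whether it is bounded on a given family is a separate combinatorial task. We carry it out for symmetric holants on graphs; holants on hypergraphs~\cite{AGR} are a natural next family. We also leave the precise exponent open: our algorithm counts homomorphisms exactly, whereas our reduction recovers them only modulo a divisor of $m$.

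\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basis} develops the orbit basis. Main Theorems~\ref{main:dich} and~\ref{main:lift} are proved in Section~\ref{sec:mono}, and Main Theorem~\ref{main:stat} in Section~\ref{sec:stat}. Sections~\ref{sec:holant} and~\ref{sec:match} treat holants and matchings.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and each vertex and each edge has a colour from $\N$. Homomorphisms and subgraphs respect these colours. Uncoloured graphs are those using a single colour, and our constructions never introduce new colours. The empty graph has treewidth $0$. We write $E(v)$ for the set of edges incident to $v$.

\subsection{Motif Parameters}

A homomorphism is \emph{onto} if it is surjective on vertices and on edges. An onto homomorphism between graphs with equally many vertices is an isomorphism. The functions $\Hom(H,\cdot)$ and the functions $\Sub(H,\cdot)$ are two bases of the same rational vector space~\cite{Lovasz}. This space is closed under products, because pairs of subgraphs can be grouped by their union.

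\begin{fact}\label{fact:int}
Let $f=\sum_Hc_H\Sub(H,\cdot)$ be a finite sum with rational coefficients. If $f$ is integer-valued, then all $c_H$ are integers. If $f\equiv0\pmod m$, then all $c_H$ are divisible by $m$.
\end{fact}
\begin{proof}
Otherwise, evaluate $f$ at an offending graph $H$ that minimises $|V(H)|+|E(H)|$.
\end{proof}

\subsection{$H$-Coloured Graphs}

An \emph{$H$-coloured graph} is a graph $G$ together with a homomorphism $G\to H$. Every subgraph of $H$ is $H$-coloured by inclusion. For a homomorphism $c:J\to H$, let $\Hom_c(J,G)$ count the homomorphisms $J\to G$ whose composition with $G\to H$ is $c$. Put $\cp(H,G)=\Hom_{\mathrm{id}}(H,G)$.

The product $G\times Y$ of two $H$-coloured graphs consists of the pairs of vertices that lie over the same vertex of $H$. Two pairs are adjacent if both coordinates are, and colours are inherited from $H$. Directly from the definitions,
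\begin{equation}\label{eq:prod}
\Hom(J,G)=\sum_{c:J\to H}\Hom_c(J,G),\qquad \Hom_c(J,G\times Y)=\Hom_c(J,G)\,\Hom_c(J,Y)\,.
\end{equation}

\subsection{Treewidth and Parameterised Complexity}

\begin{fact}[Havens~\cite{ST}]\label{fact:haven}
Let $\tw(H)\ge\tau\ge1$. To each $S\subseteq V(H)$ with $|S|\le\tau$ one can assign the vertex set $\beta(S)$ of a component of $H-S$, in such a way that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.
\end{fact}

If $\tw(J)\le t$ and $t\geq 1$, then $\Hom(J,G)$ can be computed in time $h(|J|)\cdot\tilde O(n^{t+1})$ by dynamic programming~\cite{DST}.

A problem is \emph{$\ModW$-hard} if counting $k$-cliques modulo $p$ reduces to it by an FPT Turing reduction. Such a problem is not FPT unless all of $\mathrm W[1]$ has randomised FPT algorithms (see~\cite{CDH}).

\begin{fact}[\cite{CDH,PRSSV}]\label{fact:hard}
Let $p$ be a prime and $\mathcal H$ a recursively enumerable class of unbounded treewidth. Given $H\in\mathcal H$ and an $H$-coloured graph $G$, computing $\cp(H,G)\bmod p$ is $\ModW$-hard when parameterised by $|H|$.
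\end{fact}

Vertex and edge colours play no role in this fact, since $G$ inherits them from $H$.

\section{The Orbit Basis}\label{sec:basis}

\begin{lemma}\label{lem:basis}
The functions $\Orb(H,\cdot)$ form a $\Z$-basis of the motif parameters. The coefficients $\gamma_f$ are computable from $f$, and $\gamma_f\bmod m$ depends only on the function $f\bmod m$.
\end{lemma}
\begin{proof}
All homomorphisms in one orbit have the same image subgraph. Hence
\[\Orb(H,G)=\sum_J N(H,J)\,\Sub(J,G)\,,\]
where $N(H,J)$ is the number of orbits of onto homomorphisms $H\to J$. We have $N(H,H)=1$. Only finitely many other $J$ have $N(H,J)\neq0$, and all of them have fewer vertices than $H$. The change of basis is therefore unitriangular over $\Z$. The last assertion follows from Fact~\ref{fact:int}.
\end{proof}

For $g\in\Aut(H)$, the \emph{quotient} $H/g$ has the orbits of $\langle g\rangle$ as vertices. Two orbits are adjacent if an edge of $H$ joins them. We call $g$ \emph{admissible} if no edge lies inside an orbit and no two orbits are joined by edges of different colours. In that case $H/g$ is a graph, with colours inherited from $H$. The projection $\pi:H\to H/g$ has the following \emph{lifting property}: if $\pi(v)$ is adjacent to an orbit $O$, then $v$ has a neighbour in $O$. To see this, apply a power of $g$ to an edge joining the two orbits.

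\begin{lemma}\label{lem:burnside}
For all graphs $H$ and $G$,
\[\Orb(H,G)=\frac1{|\Aut(H)|}\sum_{g\text{ admissible}}\Hom(H/g,G)\,.\]
\end{lemma}
\begin{proof}
A homomorphism is fixed by $g$ if and only if it is constant on the orbits of $\langle g\rangle$. There are $\Hom(H/g,G)$ such homomorphisms if $g$ is admissible, and none otherwise. Apply Burnside's lemma.
\end{proof}

\begin{lemma}\label{lem:tw}
If $g\in\Aut(H)$ is admissible, then $\tw(H/g)\le\tw(H)$.
\end{lemma}
\begin{proof}
Suppose that $\tau=\tw(H/g)>\tw(H)$. Take a haven $\beta$ of $H/g$ as in Fact~\ref{fact:haven}, and a rooted tree decomposition of $H$ with bags $B_x$ of size at most $\tau$. Call a pair $(x,r)$ of a node and a vertex of $H$ \emph{good} if $\pi(r)\in\beta(\pi(B_x))$ and $r$ occurs in a bag of the subtree rooted at $x$. The root belongs to a good pair.

Let $(x,r)$ be good. Then $r\notin B_x$, so $r$ occurs in the subtree of a child $y$ of $x$. Put $S=B_x\cap B_y$. The connected set $\beta(\pi(S))$ contains both $\pi(r)$ and $\beta(\pi(B_y))$. Inside it, choose a path from $\pi(r)$ to a vertex of $\beta(\pi(B_y))$. Lift this path to a walk in $H$ from $r$ to some vertex $r'$. The walk avoids $S$, and $S$ separates the vertices occurring in the subtree of $y$ from all others. Thus $r'$ occurs in that subtree, and $(y,r')$ is good. We obtain an infinite descending path in a finite tree, a contradiction.
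\end{proof}

The next lemma lets us read off some orbit coefficients from the homomorphism expansion. Write $H'\succ H$ if $H$ is obtained from $H'$, up to isomorphism, by a non-empty sequence of quotients by admissible automorphisms other than the identity.

\begin{lemma}\label{lem:top}
Let $f=\sum_J\frac{\alpha(J)}{|\Aut(J)|}\Hom(J,\cdot)$ be a motif parameter. If $\alpha(H')=0$ for all $H'\succ H$, then $\gamma_f(H)=\alpha(H)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:burnside}, we have $\alpha(J)=\gamma_f(J)$ whenever $\gamma_f$ vanishes on all graphs $J'\succ J$. Suppose some $H'\succ H$ has $\gamma_f(H')\ne0$, and choose one with the most vertices. Then $\alpha(H')=\gamma_f(H')\neq0$, a contradiction. So the first sentence applies to $J=H$.
\end{proof}

\section{Complexity Monotonicity Modulo $m$}\label{sec:mono}

\subsection{CFI Graphs}

Fix an integer $q\ge2$ and a graph $H$ with $\tau=\tw(H)\ge1$. Choose a component $K$ of treewidth $\tau$ and a vertex $v_0$ of $K$, and orient the edges of $H$ arbitrarily. Given a vector $y$ over $\Z/q$ that is defined on $E(v)$, let $\partial y(v)$ be its sum over the outgoing edges minus its sum over the incoming edges.

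For $b\in(\Z/q)^{V(H)}$, define an $H$-coloured graph $X_b$ as follows. Its vertices over $v$ are the pairs $(v,y)$ with $y\in(\Z/q)^{E(v)}$ and $\partial y(v)=b_v$. The vertices $(u,y)$ and $(v,y')$ are adjacent if $e=uv$ is an edge of $H$ and $y_e=y'_e$. Let $\delta_v$ be the unit vector at $v$. We write $X_0$ for the graph with $b=0$, and $X_1$ for the graph with $b=\delta_{v_0}$.

\begin{lemma}\label{lem:cfi}
\begin{itemize}
\item[(1)] We have $\cp(H,X_1)=0$ and $\cp(H,X_0)=q^{\ell}$ for some $\ell\ge0$.
\item[(2)] If $\tw(J)<\tau$, then $\Hom_c(J,X_0)=\Hom_c(J,X_1)$ for every $c:J\to H$.
\item[(3)] If $b$ is supported on $K$, then the isomorphism type of the $H$-coloured graph $X_b$ depends only on $\sum_vb_v$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), note that $\cp(H,X_b)$ counts the vectors $w\in(\Z/q)^{E(H)}$ with $\partial w=b$. Always $\sum_v\partial w(v)=0$, so there are none for $b=\delta_{v_0}$. The solutions of $\partial w=0$ correspond bijectively to their values outside a spanning forest.

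For (3), adding $w$ to all labels gives an isomorphism $X_b\to X_{b+\partial w}$. Since $K$ is connected, every vector supported on $K$ with sum zero has the form $\partial w$.

For (2), the homomorphisms counted by $\Hom_c(J,X_b)$ are the solutions of a linear system over $\Z/q$ in which $b$ affects only the right-hand side. It therefore suffices to construct one homomorphism into $X_1$.

Take a haven $\beta$ of $K$, and write $\beta(S)$ for $\beta(S\cap V(K))$. Take a rooted tree decomposition of $J$ with bags $B_x$ of size at most $\tau$, and choose $r_x\in\beta(c(B_x))$ for each node $x$. We define vectors $w_x\in(\Z/q)^{E(H)}$ with $\partial w_x=\delta_{v_0}-\delta_{r_x}$. At the root, use a unit flow along a path from $v_0$ to $r_x$. For a child $y$ of $x$, obtain $w_y$ from $w_x$ by adding a unit flow along a path from $r_x$ to $r_y$ inside $\beta(c(B_x\cap B_y))$. This path avoids $c(B_x\cap B_y)$, so $w_x$ and $w_y$ agree on $E(c(u))$ for every $u\in B_x\cap B_y$.

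Now map $u\in B_x$ to $(c(u),w_x|_{E(c(u))})$. This does not depend on $x$, because the bags containing $u$ form a subtree. It is a vertex of $X_1$, because $c(u)\ne r_x$. Edges are preserved, because each edge of $J$ lies in a bag.
\end{proof}

\subsection{Isolating an Extremal Term}

Call $H$ \emph{extremal} for $(f,m)$ if $\gamma_f(H)\not\equiv0\pmod m$, if $\tw(H)=\ow_m(f)$, and if $H$ has the most vertices among all graphs with these two properties. Let $I(H)$ be the set of all edges and isolated vertices of $H$. For $D\subseteq I(H)$, let $H-D$ be the subgraph obtained by deleting the members of $D$, and put $X_b^D=X_b\times(H-D)$.

\begin{lemma}[Extraction]\label{lem:extract}
Let $\tau=\ow_m(f)\ge1$, let $H$ be extremal for $(f,m)$, and let $q\ge2$. Then every $H$-coloured graph $G$ satisfies
\begin{equation}\label{eq:extract}
\sum_{D\subseteq I(H)}(-1)^{|D|}\Big(f(G\times X_0^D)-f(G\times X_1^D)\Big)\ \equiv\ \gamma_f(H)\,q^{\ell}\,\cp(H,G)\pmod m\,.
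\end{equation}
\end{lemma}
\begin{proof}
Write $L(f)$ for the left-hand side, which is linear in $f$. Discarding the terms whose coefficient $\gamma_f$ is divisible by $m$ does not change $L(f)$ modulo $m$. So we may assume that there are no such terms, and we prove~\eqref{eq:extract} as an equality of integers.

Let $c:J\to H$. The number $\Hom_c(J,H-D)$ is $1$ if the image of $c$ avoids $D$, and $0$ otherwise. Its alternating sum over $D$ is thus $1$ if $c$ is onto, and $0$ otherwise. By~\eqref{eq:prod},
\begin{equation}\label{eq:L}
L(\Hom(J,\cdot))=\sum_{c:J\to H\text{ onto}}\big(\Hom_c(J,X_0)-\Hom_c(J,X_1)\big)\,\Hom_c(J,G)\,.
\end{equation}
By Lemma~\ref{lem:cfi}(2), this vanishes unless $\tw(J)\ge\tau$ and $J$ maps onto $H$.

Expand $f$ using Lemma~\ref{lem:burnside}, and consider a term $J=H'/g$ for which~\eqref{eq:L} does not vanish. Lemma~\ref{lem:tw} gives $\tw(H')\ge\tw(J)\ge\tau$. Since $H$ is extremal,
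\[|V(H')|\le|V(H)|\le|V(J)|\le|V(H')|\,.\]
Hence $g$ is the identity and $H'=J\cong H$. Only the term $\frac{\gamma_f(H)}{|\Aut(H)|}\Hom(H,\cdot)$ remains.

For $J=H$, the sum~\eqref{eq:L} runs over the automorphisms $c$ of $H$. For each of them, $\Hom_c(H,\cdot)=\cp(H,\cdot)$. By Lemma~\ref{lem:cfi}(1), the sum is $|\Aut(H)|\,q^\ell\,\cp(H,G)$, as required.
\end{proof}

Taking $G=H$ makes the right-hand side of~\eqref{eq:extract} equal to $\gamma_f(H)q^\ell$. This gives the following consequence.

\begin{corollary}\label{cor:witness}
In the setting of Lemma~\ref{lem:extract}, let $q$ be coprime to $m$. Then $f(X_0^D)\not\equiv f(X_1^D)\pmod m$ for some $D\subseteq I(H)$.
\end{corollary}

\subsection{Proofs of the Classification}

\begin{proof}[Proof of Main Theorem~\ref{main:lift}]
Assume (a), and discard the terms of $f$ whose coefficient $\gamma_f$ is divisible by $m$. The result is integer-valued and congruent to $f$. By Lemmas~\ref{lem:burnside} and~\ref{lem:tw}, it has the form required in (b). Clearly (b) implies (c).

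Finally, suppose $\tau=\ow_m(f)>t$, and take $q=m+1$. By~\eqref{eq:prod} and Lemma~\ref{lem:cfi}(2), we have $X_0^D\equiv_{\tau-1}X_1^D$ for every $D$. So Corollary~\ref{cor:witness} shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:dich}]
For (I), compute the combination in Main Theorem~\ref{main:lift}(b), which depends only on $f$ and $m$. Evaluate its terms exactly by dynamic programming, and reduce the sum modulo $m$.

For (II), consider the $f\in\mathcal F$ with $\ow_m(f)\ge1$. For each of them, compute an extremal graph $H_f$ and a prime $p_f$ dividing $m/\gcd(m,\gamma_f(H_f))$. This quotient exceeds $1$. As $m$ has finitely many prime divisors, there is a prime $p$ for which the class $\mathcal H=\{H_f:p_f=p\}$ has unbounded treewidth. This class is recursively enumerable.

Given $H\in\mathcal H$ and an $H$-coloured graph $G$, enumerate $\mathcal F$ until an $f$ with $H_f=H$ and $p_f=p$ appears. Evaluate the left-hand side of~\eqref{eq:extract} for $q=m+1$ with the oracle. This takes $2^{|I(H)|+1}$ queries, on graphs of size at most $h(|H|)\cdot|G|$. Since $q$ is a unit, we obtain $\cp(H,G)$ modulo $m/\gcd(m,\gamma_f(H))$, and hence modulo $p$. Fact~\ref{fact:hard} completes the proof.
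\end{proof}

\section{Arbitrary Functions of Modular Counts}\label{sec:stat}

Let $\varphi$ be an $m$-statistic given by $f_1,\dots,f_r$ and $\Phi$. We may assume that the $f_i$ have non-negative coefficients in the subgraph basis. Write $m=\prod_pp^{j_p}$, and define the \emph{$p$-profile}
\[\rho_p(G)=\big(f_i(G)\bmod p^{j_p}\big)_{i\in[r]}\,.\]
By the Chinese remainder theorem, we may regard $\Phi$ as a function of the tuple $(\rho_p(G))_{p\mid m}$.

\begin{lemma}\label{lem:digits}
Every $\{0,1\}$-valued function of $\rho_p(G)$ is congruent modulo $p$ to a motif parameter, which can be computed. The set $A_p$ of $p$-profiles attained by graphs is computable, together with a witness for each member.
\end{lemma}
\begin{proof}
Such a function is a polynomial over $\Z/p$ in the lowest $j_p$ base-$p$ digits of the numbers $f_i(G)$. By Lucas' theorem, these digits are congruent to $\binom{f_i(G)}{p^e}$ for $0\le e<j_p$. These binomial coefficients are motif parameters by Fact~\ref{fact:int} and closure under products. This proves the first claim.

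Apply it to the indicator of a single profile. By Fact~\ref{fact:int}, the profile is attained if and only if some subgraph coefficient is non-zero modulo $p$. A witness is then found by search.
\end{proof}

\begin{lemma}\label{lem:mix}
One can compute non-negative integers $(x_p)_{p\mid m}$ with the following property. For any graphs $(G_p)_{p\mid m}$, the disjoint union $U$ that contains $x_p$ copies of each $G_p$ satisfies $\rho_p(U)=\rho_p(G_p)$ for all $p\mid m$.
\end{lemma}
\begin{proof}
Let $\kappa$ bound the number of vertices of the patterns in the $f_i$. Group the subgraphs of $U$ by the set of copies that they meet. This shows that $f_i(U)$ is an integer combination of products $\prod_p\binom{x_p}{a_p}$ with $a_p\le\kappa$, and that the coefficients do not depend on the $x_p$. For $a\le\kappa$, the residue of $\binom xa$ modulo $p^{j_p}$ depends only on $x$ modulo $p^{j_p+\kappa}$, because $p^{\kappa+1}\nmid a!$. It therefore suffices to arrange, for each $p$, that $x_p\equiv1$ and $x_{p'}\equiv0$ modulo $p^{j_p+\kappa}$ for all $p'\ne p$.
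\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:stat}]
Choose a prime $p\mid m$, profiles $\rho_{p'}\in A_{p'}$ for all other primes $p'\mid m$, and a value $y$ of $\Phi$. The associated \emph{$p$-slice} of $\varphi$ is the indicator function of
\[\Phi\big(\rho_p(G),(\rho_{p'})_{p'\ne p}\big)=y\,.\]
By Lemma~\ref{lem:digits}, the finitely many slices can be listed, and each $p$-slice is a motif parameter modulo $p$.

By Lemma~\ref{lem:mix}, a slice at $G$ is determined by the value of $\varphi$ on the disjoint union of a fixed graph and a fixed number of copies of $G$. Such unions preserve $\equiv_t$. So each slice reduces to $\varphi$, and its WL-dimension is at most that of $\varphi$.

Conversely, the values of all slices at $G$ determine $\varphi(G)$. For each $p$, choose $\rho_p^*\in A_p$ on which all $p$-slices take the same values as on $\rho_p(G)$. Replacing the profiles $\rho_p(G)$ by $\rho_p^*$ one at a time never changes the value of $\Phi$. Hence $\varphi(G)=\Phi((\rho^*_p)_p)$.

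Together with Main Theorem~\ref{main:lift}, this shows that the WL-dimension of $\varphi$ is the maximum of $\ow_p$ over all primes $p\mid m$ and all $p$-slices. If it is bounded on the class, evaluate the slices by Main Theorem~\ref{main:dich}(I). Otherwise, for some $p$, the $p$-slices form a recursively enumerable class of unbounded orbit width. Main Theorem~\ref{main:dich}(II), with modulus $p$, then gives hardness.
\end{proof}

\section{Uncoloured Holants Modulo $m$}\label{sec:holant}

For elements $a,b$ of a commutative ring, define the \emph{Gaussian signature}
\[g_{a,b}(d)=\sum_{\mu}b^{|\mu|}a^{d-2|\mu|}\,,\]
where $\mu$ ranges over the partial matchings of $[d]$. M\"obius inversion on the partition lattice turns the definition of the fingerprints into
\[\frac{s(d)}{s(0)}=\sum_\sigma\prod_{B\in\sigma}\chi(|B|,s)\,.\]
So $g_{a,b}$ has the fingerprints $a,b,0,0,\dots$. Moreover, if $\mathcal S_p$ is not of type $\T_p[\infty]$, then each $s\in\mathcal S_p$ satisfies
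\begin{equation}\label{eq:gauss}
s\equiv s(0)\,g_{a,b}\pmod p\,,
\end{equation}
where $a,b\in\{0,\dots,p-1\}$ are the residues of $\chi(1,s)$ and $\chi(2,s)$.

\subsection{The Hard Cases}

Fix a signature $s$ with $s(0)=1$. Let $f_k$ be the sum~\eqref{eq:holant} with $s$ at every vertex. It is a motif parameter on uncoloured graphs. For an integer partition $\lambda=(\lambda_1,\dots,\lambda_l)$, write $|\lambda|$ for its sum and $\mathsf{len}(\lambda)=l$. Let $n_r$ be the number of parts equal to $r$, and put
\[
w(\lambda)=\frac{1}{\prod_r n_r!}\prod_{i=1}^l\frac{(-1)^{\lambda_i-1}}{\lambda_i},\qquad
\chi(\lambda,s)=\sum_{\sigma}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}s\Big(\sum_{i\in B}\lambda_i\Big),
\]
where $\sigma$ ranges over the partitions of $[l]$. We use two results from the exact setting.

\begin{fact}[{\cite[Section 6.1]{AGRS}}]\label{fact:zeta}
We have $f_k=\sum_J\frac{\alpha_k(J)}{|\Aut(J)|}\Hom(J,\cdot)$, where $J$ ranges over the graphs without isolated vertices and
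\[\alpha_k(J)=\sum_{(\lambda_e)}\ \prod_{e\in E(J)}w(\lambda_e)\prod_{v\in V(J)}\chi(\lambda_v,s)\,.\]
The sum is over the families of non-empty integer partitions $(\lambda_e)_{e\in E(J)}$ with $\sum_e|\lambda_e|=k$, and $\lambda_v$ is the multiset union of the $\lambda_e$ with $e\in E(v)$.

Furthermore, suppose that over $\mathbb Q$ we have $\chi(2,s)\neq0$ and $\chi(d,s)=0$ for all $d\ge3$. Then $\chi(\lambda,s)=0$ whenever $|\lambda|<2\,\mathsf{len}(\lambda)-2$.
\end{fact}

Let $H'\succ H$. Then $H'$ has more vertices than $H$. By the lifting property, there is also a surjection $V(H')\to V(H)$ that does not increase degrees. If $H$ has minimum degree at least $2$, it follows that
\begin{equation}\label{eq:above}
|E(H')|>|E(H)|\qquad\text{and}\qquad\sum_{v\in V(H')}(\deg v-1)>\sum_{v\in V(H)}(\deg v-1)\,.
\end{equation}

\begin{lemma}\label{lem:regular}
If $H$ is $d$-regular with $d\ge2$ and $k=|E(H)|$, then $\gamma_{f_k}(H)=\chi(d,s)^{|V(H)|}$.
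\end{lemma}
\begin{proof}
By~\eqref{eq:above}, every $H'\succ H$ has more than $k$ edges, so $\alpha_k(H')=0$. In $\alpha_k(H)$, every $\lambda_e$ must be $(1)$. Apply Lemma~\ref{lem:top}.
\end{proof}

\begin{lemma}\label{lem:gausshard}
Let $s=g_{a,b}$ with integers $a$ and $b\ne0$. Let $H$ have $n_2$ vertices of degree $2$, $n_3$ vertices of degree $3$, and no others. Suppose that the vertices of degree $3$ induce a perfect matching. Then, for $k=n_2+2n_3$,
\[\gamma_{f_k}(H)=b^{n_2}(-2b^4)^{n_3/2}\,.\]
\end{lemma}
\begin{proof}
By Fact~\ref{fact:zeta}, a non-zero term of $\alpha_k(J)$ satisfies
\[2k=\sum_v|\lambda_v|\ \ge\ \sum_v\big(2\,\mathsf{len}(\lambda_v)-2\big)\ \ge\ 2\sum_v(\deg v-1)\,,\]
and both inequalities hold vertex by vertex. We have $k=\sum_{v\in V(H)}(\deg v-1)$. So~\eqref{eq:above} gives $\alpha_k(H')=0$ for all $H'\succ H$, and Lemma~\ref{lem:top} gives $\gamma_{f_k}(H)=\alpha_k(H)$.

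For $J=H$, all the inequalities are tight. Thus each $\lambda_e$ has a single part, and $|\lambda_v|=2\deg v-2$ for each $v$. Every edge at a vertex of degree $2$ therefore carries $(1)$. Consequently, every edge of the matching carries $(2)$. There is only one term, and its factors are $w((1))=1$, $w((2))=-\frac12$, $\chi((1,1),s)=b$ and
\[\chi((2,1,1),s)=s(4)-2s(3)s(1)-s(2)^2+2s(2)s(1)^2=2b^2\,.\]
Their product is $b^{n_2}(-\frac12)^{n_3/2}(2b^2)^{n_3}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:holant}(II)]
Hardness modulo $p$ implies hardness modulo $m$. We use a single signature from $\mathcal S_p$. Dividing it by $s(0)$ changes~\eqref{eq:holant} by a known unit, so we may replace it by any signature congruent to $s/s(0)$ modulo $p$. By Main Theorem~\ref{main:dich}, it suffices to show that $\ow_p(f_k)$ is unbounded.

Suppose that $\mathcal S_p$ has type $\T_p[\infty]$. Choose $s$ and $d\ge3$ with $\chi(d,s)\not\equiv0\pmod p$. The $d$-regular graphs have unbounded treewidth, so Lemma~\ref{lem:regular} applies.

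Otherwise $p$ is odd and the type is $\T_p[\omega]$. By~\eqref{eq:gauss}, we may take $s=g_{a,b}$ with $p\nmid b$. Start from a $4$-regular graph of large treewidth. Split each vertex into two adjacent vertices that inherit two edges each, and subdivide every original edge once. The result has the original graph as a minor and satisfies the hypothesis of Lemma~\ref{lem:gausshard}. Its coefficient is non-zero modulo $p$.
\end{proof}

\subsection{The Tractable Cases}

By the Chinese remainder theorem, we may assume that $m=p^j$ with $p$ benign. We first reduce to Gaussian signatures. This step also removes the signatures with $p\mid s(0)$.

\begin{lemma}\label{lem:reduce}
Computing~\eqref{eq:holant} modulo $p^j$ reduces to at most $(n+1)^{j-1}$ evaluations of
\[Z(z)=\sum_{A\subseteq E(G)}z^{|A|}\prod_{v\in V(G)}g_{a_v,b_v}(\deg_A(v))\]
in the ring $R=(\Z/p^j)[z,t_1,\dots,t_l]/(z^{k+1},t_1^{k+1},\dots,t_l^{k+1})$, where $l\le2k+2j$. Each $a_v$ is an integer or one of the $t_i$, and each $b_v$ is $0$ or $1$. For type $\T_p[\Lin]$, all $b_v$ are $0$. The overhead per evaluation is $h(k)\cdot\tilde O(n)$.
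\end{lemma}
\begin{proof}
Let $U_0$ be the set of vertices with $p\mid s_v(0)$. If $|U_0|\ge2k+j$, then every set of $k$ edges misses at least $j$ of them, and the answer is $0$. So assume $|U_0|<2k+j$.

For $v\notin U_0$, use~\eqref{eq:gauss} to write $s_v=s_v(0)\,g_{a_v,b_v}+p\,\varepsilon_v$ with $\varepsilon_v$ integer-valued. Expand the product in~\eqref{eq:holant}. Modulo $p^j$, the set $U$ of vertices contributing $p\,\varepsilon_v$ has fewer than $j$ elements.

Fix $U$. Give each $v\in U\cup U_0$ its own variable $t$ and the signature $g_{t,0}(d)=t^d$. Take the coefficient of $z^k$ in $Z$, which has degree at most $k$ in each variable. In it, linearly replace $t^d$ by $p\,\varepsilon_v(d)$ if $v\in U$, and by $s_v(d)$ if $v\in U_0$. Multiplying by $\prod_{v\notin U\cup U_0}s_v(0)$ gives the contribution of $U$.
\end{proof}

The size of $R$ is bounded in terms of $k$ and $m$. If all $b_v$ vanish, then
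\begin{equation}\label{eq:lin}
Z(z)=\prod_{uv\in E(G)}(1+z\,a_ua_v)\,.
\end{equation}
It remains to treat $p=2$. A \emph{half-edge} is an edge together with one of its endpoints. We write $v(x)$ for the endpoint of the half-edge $x$, and $\bar x$ for the other half of the same edge.

\begin{lemma}\label{lem:haf}
For $p=2$, the element $Z(z)$ can be computed in time $h(k)\cdot n^{O(j)}$.
\end{lemma}
\begin{proof}
Adjoin a variable $u$ with $u^{k+1}=0$. For distinct half-edges $x$ and $x'$, put
\[W_{xx'}=[x'=\bar x]+z\,b_{v(x)}\,[v(x)=v(x')]+z\,u\,a_{v(x)}a_{v(x')}\,.\]
The hafnian $\operatorname{haf}W$ is the sum, over the perfect matchings $M$ of the half-edges, of the product $W(M)$ of the corresponding entries. Expand each entry into its three summands. The pairs using the first summand are the edges outside a set $A$. Those using the second form a partial matching of the half-edges of $A$ at each vertex. The remaining $2r$ half-edges of $A$ are paired arbitrarily, in $(2r-1)!!$ ways. As this number is odd,
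\[Z(z)=\sum_{r=0}^k\frac{[u^r]\operatorname{haf}W}{(2r-1)!!}\,.\]

Hafnians modulo $2^j$ are known to be tractable~\cite{Valiant,HN}. For completeness, here is an argument that works over our ring. Order the half-edges, and let $\mathrm{cr}(M)$ be the number of crossing pairs in $M$. From $1=(-1)^{\mathrm{cr}(M)}(1-2)^{\mathrm{cr}(M)}$ we get
\[\operatorname{haf}W=\sum_{i<j}(-2)^i\sum_M\binom{\mathrm{cr}(M)}{i}(-1)^{\mathrm{cr}(M)}W(M)\,.\]
Enumerate the $n^{O(j)}$ possible sets of $i$ crossing pairs. Each set that can occur fixes a partial matching $M_0$. The sum of $(-1)^{\mathrm{cr}(M)}W(M)$ over all $M\supseteq M_0$ is $\pm W(M_0)$ times the Pfaffian on the uncovered half-edges. Pfaffians can be computed with polynomially many ring operations and no divisions~\cite{MSV}.
\end{proof}

\begin{lemma}\label{lem:det}
For $p=2$ and $j=1$, the element $Z(z)$ can be computed in time $h(k)\cdot n^{\omega+o(1)}$.
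\end{lemma}
\begin{proof}
Let $P$ be the permutation matrix of $x\mapsto\bar x$. Let $C$ be the symmetric matrix on half-edges with $C_{xx}=a_{v(x)}$, with $C_{xx'}=b_v$ for distinct half-edges at a common vertex $v$, and with zeros elsewhere. In characteristic $2$, expanding into principal minors gives
\[\det(I+yPC)=\sum_Sy^{|S|}\det C_{\bar S,S}\,.\]
Since $C$ is symmetric, the terms for $S$ and $\bar S$ cancel unless $S=\bar S$. In that case $S$ is the set of half-edges of some $A\subseteq E(G)$. In $\det C_{S,S}$, each permutation cancels against its inverse unless it is an involution. As $b_v^2=b_v$, this determinant equals $\prod_vg_{a_v,b_v}(\deg_A(v))$. Hence the coefficient of $z^i$ in $Z$ is the coefficient of $y^{2i}$ in $\det(I+yPC)$.

Lift the entries to $\Z[t_1,\dots,t_l]/(t_1^{k+1},\dots,t_l^{k+1})$, which is torsion-free. By Newton's identities, it suffices to compute $\operatorname{tr}(PC)^r$ for $r\le2k$. Write $C=NBN^{\mathsf T}+D$, where $N$ is the incidence matrix of half-edges and vertices, $B=\operatorname{diag}(b_v)$, and $D$ is diagonal. Expand $(PC)^r$ into $2^r$ words.

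The trace of $(PD)^r$ is a sum over the half-edges. By cyclicity, the trace of any other word is the trace of a product of at most $r$ matrices of the form $BN^{\mathsf T}(PD)^iPN$. These are $n\times n$ matrices. Each can be built with $O(kn^2)$ ring operations, since $(PD)^iP$ has at most one non-zero entry per row. All integers involved have $h(k)\log n$ bits, so fast matrix multiplication gives the bound.
\end{proof}

\begin{proof}[Proof of the remaining parts of Main Theorem~\ref{main:holant}]
Part (I) follows from Lemma~\ref{lem:reduce}, equation~\eqref{eq:lin} and Lemma~\ref{lem:haf}. For prime $m$, Lemma~\ref{lem:reduce} needs only one evaluation, so~\eqref{eq:lin} and Lemma~\ref{lem:det} give the stated running times.

The lower bound for type $\T_2[\omega]$ is proved for the edge-coloured problem in~\cite[Section~4.1]{AGRS}. It carries over by inclusion--exclusion over the $k$ edge colours~\cite[Section~6]{AGRS}, which takes $2^k$ queries and no division.
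\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Apply Main Theorem~\ref{main:holant} to the indicator functions of the members of $\mathcal B$. An indicator function is congruent modulo $p$ to some $g_{a,0}(d)=a^d$ only for the sets $\{0\}$ and $\N$. The recurrence $g_{a,b}(d)=a\,g_{a,b}(d-1)+(d-1)\,b\,g_{a,b}(d-2)$ shows that, modulo $2$, the signatures $g_{0,1}$ and $g_{1,1}$ are the indicators of $2\N$ and $\{0,1\}$.
\end{proof}

\section{Matchings Modulo Powers of Two}\label{sec:match}

We now use the extraction lemma in the other direction, to prove an upper bound on orbit width.

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $f$ count $k$-matchings, and suppose that $\ow_{2^j}(f)>2j$. Let $H$ be extremal and take $q=3$. By Corollary~\ref{cor:witness}, there is a set $D$ with
\begin{equation}\label{eq:differ}
f(X_0^D)\not\equiv f(X_1^D)\pmod{2^j}\,.
\end{equation}
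The component $K$ used to define $X_1$ has at least $r=2j-1$ vertices of degree at least $3$. Otherwise, deleting at most $2j-2$ vertices would leave paths and cycles, and $\tw(K)\le2j$. Fix such vertices $v_1,\dots,v_r$.

Let $b$ be supported on $K$. For $e\in E(v)$ and $i\in\Z/3$, let $T_{v,e,i}$ be the set of vertices $(v,y)$ of $X_b$ with $y_e=i$. The edges of $X_b^D$ over an edge $e=uv\notin D$ form three complete bipartite graphs, one between $T_{u,e,i}$ and $T_{v,e,i}$ for each $i$. Classify the matchings by the numbers $\nu_{e,i}$ of edges that they use in these graphs. This gives
\begin{equation}\label{eq:factor}
f(X_b^D)=\sum_{\nu}\ \prod_{e,i}\nu_{e,i}!\ \prod_vN_v(\nu,b_v)\,.
\end{equation}
Here $\nu$ ranges over the families with sum $k$ that vanish on $D$. The number $N_v(\nu,b_v)$ counts the ways to choose pairwise disjoint subsets of the sets $T_{v,e,i}$, of sizes $\nu_{e,i}$.

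Suppose that $\deg_H(v)\ge3$ and that $\nu_{e,i}\le1$ for all $e\in E(v)$ and all $i$. We claim that the parity of $N_v(\nu,b_v)$ does not depend on $b_v$. Indeed, $N_v$ counts the systems of distinct representatives of a list $T_1,\dots,T_l$ of the sets $T_{v,e,i}$. By M\"obius inversion on the partitions of $[l]$, it equals
\[\sum_\sigma\prod_{B\in\sigma}(-1)^{|B|-1}(|B|-1)!\ \Big|\bigcap_{x\in B}T_x\Big|\,.\]
Blocks of size at least $3$ contribute an even factor. The sizes of the sets and of their pairwise intersections do not depend on $b_v$, since prescribing at most two coordinates leaves a third to satisfy $\partial y(v)=b_v$. This proves the claim.

Apply to~\eqref{eq:factor} the $r$ forward difference operators in the variables $b_{v_1},\dots,b_{v_r}$. Consider a family $\nu$ in which exactly $a$ entries are at least $2$. Its factorials are divisible by $2^a$. These entries involve at most $2a$ of the vertices $v_1,\dots,v_r$, and each of the others contributes an even difference. Since $a+\max(0,r-2a)\ge r/2$, every term is divisible by $2^j$.

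By Lemma~\ref{lem:cfi}(3), we have $f(X_b^D)=F(\sum_vb_v)$ for a function $F$ on $\Z/3$. Let $S$ be the shift operator on such functions. We have shown that $(S-1)^{2j-1}F\equiv0\pmod{2^j}$. From $S^3=1$ we get $(S-1)^3=-3S(S-1)$, and hence
\[(S-1)^{2j-1}=(-3S)^{j-1}(S-1)\,.\]
As $3S$ is invertible modulo $2^j$, the function $F$ is constant modulo $2^j$. This contradicts~\eqref{eq:differ}. So $\ow_{2^j}(f)\le2j$, and Main Theorem~\ref{main:lift} gives the upper bound. It includes perfect matchings, because equivalent graphs have equally many vertices.

For the lower bound, $f$ is the holant of the indicator $s$ of $\{0,1\}$, and $\chi(3,s)=2$. For large $j$, take a cubic expander $H$ with $\Omega(j)$ but fewer than $j$ vertices. It has treewidth $\Omega(j)$~\cite{GM}. For $k=|E(H)|$, Lemma~\ref{lem:regular} gives $\gamma_f(H)=2^{|V(H)|}\not\equiv0\pmod{2^j}$.
\end{proof}

\end{document}
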